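\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\P{\mathbb P}\def\E{\mathbb E}\def\F{\mathcal F}
\def\eps{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{\bf The Krylov--Safonov estimates for a class of infinitely degenerate elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact limit of the Krylov--Safonov continuity estimate for non-divergence form operators with rough coefficients comparable to those of $\partial_t^2+\Delta_y+f(t)^2\Delta_x$, where $f$ may vanish to infinite order at $0$. If there are no $y$ variables, bounded solutions are equicontinuous however flat $f$ is. Otherwise they are equicontinuous for all ellipticity constants precisely when the order of vanishing $tf'(t)/f(t)$ is $(\log\frac1t)^{o(1)}$ along a sequence $t\to0$. We also prove a Harnack inequality whenever $\log f$ is integrable. For $f(t)=e^{-|t|^{-\sigma}}$ with $0<\sigma<1$, the Harnack inequality therefore holds although there is no uniform modulus of continuity.
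\end{abstract}

\section{Introduction}

We study the continuity and the Harnack inequality for $C^2$ solutions of
\begin{equation}\label{eq}
Lu:=\operatorname{tr}\big(A(t,y,x)D^2u\big)=0
\end{equation}
in open subsets of $(-1,1)\times\R^d\times\R^m\subset\R^N$, with $d\ge0$ and $m\ge1$. The symmetric matrix $A$ is not assumed to have any regularity. We only require that for some $\Lambda\ge1$,
\begin{equation}\label{ell}
\Lambda^{-1}A_0\le A\le\Lambda A_0,\qquad A_0:=\operatorname{diag}\big(1,I_d,f(t)^2I_m\big).
\end{equation}
The function $f:[-1,1]\to[0,1]$ is even, vanishes only at $0$, and is $C^1$ on $(0,1]$. Its local order of vanishing $k(t):=tf'(t)/f(t)$ is assumed to satisfy
\begin{equation}\label{H}
k\text{ is non-increasing},\qquad k\ge1,\qquad k(t/2)\le C_0k(t)\quad\text{on }(0,1].
\end{equation}
These conditions, modeled on those in \cite{KRSS}, concern the regularity of $f$ rather than its flatness. They allow $|t|^\alpha$ with $\alpha\ge1$ and, near $0$, $e^{-|t|^{-\sigma}}$ with any $\sigma>0$.

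We say that $f$ has the {\it Krylov--Safonov property} if for each $\Lambda$ and each open $\Omega$, the solutions with $|u|\le1$ of all the equations \eqref{eq}--\eqref{ell} in $\Omega$ are equicontinuous at each point. For $d\ge1$ this turns out to be equivalent to
\begin{equation}\label{crit}
\liminf_{t\to0^+}\ \frac{\log k(t)}{\log\log(1/t)}=0 .
\end{equation}

\begin{theo}\label{T1}
Assume \eqref{H}.

(i) There are $c,C>0$, $K\ge1$ and $q\ge0$, depending only on $N,\Lambda,C_0$, with $q=0$ when $d=0$, such that the following holds. Let $Q_r:=\{|t|<2r,\ |y|<4r,\ |x|<Krf(r)\}$. If $0<r\le R\le\frac14$ and $u$ is a bounded solution of \eqref{eq} in $Q_R$, then
\begin{equation}\label{mod}
\osc_{Q_r}u\le C\exp\Big(-c\int_r^R\frac{ds}{s\,k(s)^q}\Big)\osc_{Q_R}u .
\end{equation}
In particular, $f$ has the Krylov--Safonov property if $d=0$ or \eqref{crit} holds.

(ii) If $d\ge1$ and \eqref{crit} fails, then $f$ does not have this property. There are $\Lambda$, a neighborhood of the origin, diagonal matrices $A_n$ satisfying \eqref{ell}, corresponding solutions $u_n$ in this neighborhood with $|u_n|\le1$, and points $p_n^\pm\to0$ such that $\pm u_n(p_n^\pm)\ge\frac12$.
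\end{theo}

\begin{theo}\label{T2}
Assume \eqref{H}, and that $d=0$ or $\int_0^1|\log f(t)|\,dt<\infty$. If $\Omega$ is open and connected and $\Omega'\Subset\Omega$, then every solution $u\ge0$ of \eqref{eq} in $\Omega$ satisfies
\[
\sup_{\Omega'}u\le C\inf_{\Omega'}u,
\]
with $C$ depending only on $f,\Lambda,\Omega,\Omega'$.
\end{theo}

{\it Remark.} For $d\ge1$, the function $|t|^{(\log\log(1/|t|))^\sigma}$ has the Krylov--Safonov property for each $\sigma>0$. The functions $\exp(-|\log|t||^{1+\sigma})$ and $e^{-|t|^{-\sigma}}$ have it for no $\sigma>0$.
\smallskip

Equations without regularity of the coefficients arise when one linearizes Bellman and Isaacs equations. In the uniformly elliptic case, the theorem of Krylov and Safonov \cite{KrS} is for this reason the starting point of the fully nonlinear theory \cite{CC}. Whether it survives an infinite degeneracy is natural to ask, because hypoellipticity often does. For smooth $f$, Fedi\u\i\ \cite{Fe} proved that $\partial_t^2+f(t)^2\partial_x^2$ is always hypoelliptic. Kusuoka and Stroock \cite{KuS} found that $\partial_t^2+\partial_y^2+f(t)^2\partial_x^2$ is hypoelliptic exactly when $t\log f(t)\to0$ (see also \cite{Ch}).

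Rough coefficients in this regime have been studied in divergence form. Korobenko, Rios, Sawyer and Shen \cite{KRSS} obtained local boundedness for $f=e^{-|t|^{-\sigma}}$ with $\sigma<1$, and continuity for $f=|t|^{(\log\log\log(1/|t|))^\sigma}$ with $\sigma<1$. Further results are in \cite{KoS,KRSS2}. These works rest on energy estimates, which \eqref{eq} does not have.

In non-divergence form, the closest results are the Harnack inequalities of Montanari \cite{Mo} and Guidi and Montanari \cite{GM}, which treat \eqref{eq} with $N=2$ and $f(t)=|t|$. Like the theory of the linearized Monge--Amp\`ere equation \cite{CG}, they use a doubling property of the underlying geometry. The recent estimates for kinetic equations \cite{HaZ,LM} likewise concern a geometry with dilations. Doubling is lost when $k$ is unbounded, and we know of no earlier result for \eqref{eq} in that case.

The proof of Theorem \ref{T1}(i) adapts an idea of Hamel and Zlato\v s \cite{HZ}. For the operator $\Delta_y+\beta(y)\partial_x$, they integrate the solution over a window in the degenerate variable, and compare the resulting averages using only the diffusion in the other variables. The link to pointwise values comes in part from a region where a classical Harnack inequality applies. Their averaging needs leading coefficients that are independent of $x$. We replace the average by a penalized minimum over the window, which is a supersolution of a uniformly elliptic equation however $A$ depends on $x$. Theorem \ref{T2} combines this with an iteration of the kind introduced by Domar \cite{Do}.

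For Theorem \ref{T1}(ii) we work, as in \cite{HZ}, with the associated stochastic processes. We steer two of them from almost the same point so that they stay in disjoint sets. Each carries a label, stored in the digits of $y$ when $|t|$ is near its running maximum, and in the digits of $x$ otherwise. Biasing digits is the mechanism behind singular elliptic and parabolic measures \cite{FK,MMS}, and keeping two processes apart in this way is reminiscent of the examples of Lyons and Benjamini \cite{Ly,Be}.

Two questions remain open. The constant $\Lambda$ in (ii) is large, and we do not know what happens when it is close to $1$. We also do not show that the integral condition in Theorem \ref{T2} is necessary.

\section{Proof of Theorem \ref{T1}(i)}

In this section $c,C>0$ depend only on $N,\Lambda,C_0$. For $0<t\le\frac12$ let $\delta(t):=t/k(t)$. From \eqref{H} we have
\begin{equation}\label{f}
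\begin{gathered}
f(t')\le f(t)(t'/t)^{k(t)}\quad\text{if }0\le t'\le t,\\
e^{-C_0}\le f(t')/f(t)\le e^{C_0}\quad\text{if }|t'-t|\le\delta(t)/2 .
\end{gathered}
\end{equation}
The {\it cell} centered at $(t,y,x)$, with $t\ne0$, is the set where $|t'-t|$, $|y'-y|$ and $|x'-x|/f(t)$ are all less than $\delta(|t|)/2$. After rescaling, \eqref{eq} is uniformly elliptic on each cell. By the Krylov--Safonov Harnack inequality \cite{KrS,CC}, the values of a non-negative solution in a cell are comparable, up to a factor $C$, on the concentric half-size cell.

Fix $r\le\frac14$, and write $k=k(r)$, $\delta=\delta(r)$ and $h=\delta f(r)$. We claim that for suitable $K$ and $q$, each solution $u\ge0$ in $Q_r$ satisfies
\begin{equation}\label{low}
u\ge c\,k^{-q}\,u(\pm r,0,0)\qquad\text{on }Q_r':=\{|t|\le r/2,\ |y|\le r,\ |x|\le h\}.
\end{equation}
By symmetry we may take the plus sign.

We first construct a penalty. Let $r':=r+\delta/2$ and $g(t):=\cosh(t/\delta)/\cosh(r'/\delta)$. For $|t|\le r'$ we have $\frac12e^{-(r'-|t|)/\delta}\le g\le1$, so \eqref{f} gives $f\le Chg/\delta$. Since $g''=g/\delta^2$ and $|g'|\le g/\delta$, the function
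\[
\Psi:=(2-g(t))\sum_{i=1}^m\cosh(\gamma x_i/h)
\]
satisfies, for $|t|\le r'$ and a small $\gamma=\gamma(N,\Lambda,C_0)\in(0,1)$,
\[
L\Psi\le\delta^{-2}\big(-\Lambda^{-1}g+C\gamma g^2\big)\sum_{i=1}^m\cosh(\gamma x_i/h)\le0 .
\]

Let $n\ge1$ be a number to be chosen, and let $B$ be the ball of radius $\delta/8$ about $(r,0)$ in the $(t,y)$ variables. Provided $(n+1)h\le Krf(r)$, a chain of at most $Cn$ cells centered on $\{t=r,\ y=0\}$ shows that
\[
u\ge\mu:=e^{-Cn}u(r,0,0)\qquad\text{on }B\times\{|x|\le nh\}.
\]
Put $\gamma':=\gamma/\sqrt m$ and $\tilde u:=u+2\mu e^{-\gamma'n}\Psi$. Then $L\tilde u\le0$, and $\tilde u\ge\mu$ where $|x|=nh$. On the cylinder $\mathcal C:=\{|t|<r',\ |y|<3r\}$ define
\[
w(t,y):=\min\Big\{\mu,\ \min_{|x|\le nh}\tilde u(t,y,x)\Big\}.
\]
This function is continuous and non-negative, and equals $\mu$ on $B$.

Moreover, $\mathcal M^-(D^2w)\le0$ in the viscosity sense, where $\mathcal M^-$ is Pucci's minimal operator with constants $\Lambda^{\pm1}$ in the variables $(t,y)$. Indeed, let a smooth $\varphi(t,y)$ touch $w$ from below at some point. If $w=\mu$ there, then $D^2\varphi\le0$. Otherwise the inner minimum is attained at some $|x|<nh$. Then $\tilde u-\varphi$ has a local minimum, and $\mathcal M^-(D^2\varphi)\le L\varphi\le L\tilde u\le0$ at that point.

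Comparison with the usual radial barrier gives $\inf_{B_{2s}}w\ge c\inf_{B_s}w$ for concentric balls with $B_{3s}\subseteq\mathcal C$. Starting from $B$, we apply this to balls that move toward $\{t=0\}$ with geometrically growing radii. After at most $C(1+\log k)$ steps we obtain
\begin{equation}\label{w}
w\ge c\,k^{-q_1}\mu\qquad\text{on }\{|t|\le r/2,\ |y|\le r\},
\end{equation}
with $q_1=q_1(N,\Lambda)$. If $d=0$, then $w$ is concave, so \eqref{w} holds with $q_1=0$.

Since $\Psi\le C$ on $Q_r'$, we get $u\ge(ck^{-q_1}-Ce^{-\gamma'n})\mu$ there. Now take $n:=C(1+q_1\log k)$ with $C$ large. Then $(n+1)h\le Crf(r)$, which determines $K$, and \eqref{low} follows, with $q=0$ if $d=0$.

With $\theta:=1/(4K)$, \eqref{f} and $4^{-k}\le1/k$ give $Q_{\theta r}\subseteq Q_r'$. Applying \eqref{low} to $\sup_{Q_r}u-u$ and $u-\inf_{Q_r}u$, we find
\[
\osc_{Q_{\theta r}}u\le\big(1-c\,k(r)^{-q}\big)\osc_{Q_r}u .
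\]
Iteration and the monotonicity of $k$ yield \eqref{mod}.

The integral in \eqref{mod} is at least $k(r)^{-q}\log(R/r)$, so it diverges as $r\to0$ if $q=0$ or \eqref{crit} holds. This gives equicontinuity at each point of $\{t=0\}$. At the other points it follows from \cite{KrS}. \hfill$\Box$

\section{Proof of Theorem \ref{T1}(ii)}

We can assume $d=m=1$, since further variables can be added as dummy ones. As \eqref{crit} fails, there is $\eps\in(0,1]$ such that
\begin{equation}\label{klow}
k(t)\ge(\log(1/t))^\eps\qquad\text{for all small }t>0 .
\end{equation}
Let $\kappa:=4+24/\eps$. We will fix, in this order, a large integer $M$, a small $\lambda>0$, and a large integer $i_1$. We then construct one solution for each large integer $i_0>i_1$, using an integer $J$ that is large depending on $i_0$. Write $r_0:=2^{-i_0}$, $r_1:=2^{-i_1}$ and $\ell_j:=M^{-j}$. No constant below depends on $i_0$ or $J$ unless we say so.

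Extend $f$ by $f(1)$ to $|t|>1$, and let $\rho(t):=\int_0^tf$. By \eqref{f}, for $0<t'\le t\le\frac12$,
\begin{equation}\label{rho}
c\,\delta(t)f(t)\le\rho(t)\le\delta(t)f(t),\qquad \rho(t')\le\rho(t)(t'/t)^{k(t)} .
\end{equation}
We say that the {\it $j$-th digit} of $\xi\in\R$ is $+$, $-$ or $0$ if $\xi/\ell_j$ lies within distance $\frac1{10}$ of $\Z+\frac14$, $\Z-\frac14$ or $\Z$, respectively. These three sets of $\xi$ are closed, disjoint and, for $j\ge0$, $1$-periodic.

Fix a sign $\pm$. Let $T,B^1,B^2$ be independent Brownian motions starting at $0$, with filtration $\F_s$, and let $S_s:=\max_{[0,s]}|T|$. We define $P_s=(T_s,Y_s,X_s)$ by
\[
dY=a\,dB^1,\qquad dX=b\,f(T)\,dB^2,\qquad X_0=Y_0=0 .
\]
The controls $a,b\in\{\lambda,\lambda^{-1}\}$ are determined by one rule, applied separately to the two pairs
\[
(H,Z)=(S-|T|,\,Y)\qquad\text{and}\qquad(H,Z)=(\rho(|T|),\,X).
\]
In both cases $d\langle Z\rangle$ is the square of the control times $d\langle H\rangle$.

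Let $j_*$ be the least integer with $\ell_{j_*-1}\le\rho(\frac12)$, and let $j_*\le j\le J$. A {\it $j$-descent} is a time at which $H$ completes a downcrossing from $\ell_{j-1}$ to $\ell_j$. Its {\it sojourn} is the time interval from then until $H$ returns to $\ell_{j-1}$. At each $j$-descent we start a {\it correction}. This means that the control equals $\lambda^{-1}$ until either $Z$ hits $\ell_j(\Z\pm\frac14)$, which we call a success, or $H$ leaves $(\ell_j/2,2\ell_j)$, which we call a failure. Outside of corrections the control equals $\lambda$. Corrections do not overlap if $M>4$, and finitely many occur in finite time, so the process is well defined.

The following estimate is proved at the end of this section.

\begin{lem}\label{L}
One can choose $M\ge21$ and $\lambda$, independently of $J$, so that the following holds for $j_*\le j\le J$.

(a) For either pair, let $\vartheta$ be a $j$-descent, $1\le n\le J-j$, and $w\ge0$. Consider the event that at some time $s$ in its sojourn, $H_s\le\ell_{j+n}$ and at least $w$ of the digits $j,\dots,j+n-1$ of $Z_s$ are not $\pm$. Its probability given $\F_\vartheta$ is at most $2M^{2n-\kappa w}$.

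(b) For the second pair, let $\tau_j$ be the first time that $H=\ell_j$. Then $\P(\max_{s\le\tau_{j-1}}|X_s|>j\ell_j)\le2e^{-cj}$, and the expected number of $(j+1)$-descents before $\tau_{j-1}$ is at most $M$.
\end{lem}

We now describe the set in which $P$ is likely to stay. For $i\ge i_1$ define integers $j_i,n_i$ by
\[
\ell_{j_i-1}\le2^{-i}i^{-\eps/4}<\ell_{j_i-2},\qquad n_i:=\Big\lfloor\frac{\eps\log i}{4\log M}\Big\rfloor,
\]
so that
\begin{equation}\label{win}
\ell_{j_i+n_i}\ge M^{-2}2^{-i}i^{-\eps/2}.
\end{equation}
We take $J\ge j_i+n_i$ for all $i\le i_0+1$, and $J\ge j+2+20\log j$ for all $j\ge1$ with $\ell_{j-1}\ge\rho(r_0)$.

We regard $y,x$ as elements of $\T=\R/\Z$. Let $E^\pm$ be the set of $(t,y,x)\in[-r_1,r_1]\times\T^2$ for which there are $S\in[\max\{|t|,r_0\},r_1]$ and an integer $j$ with $\ell_j\le\rho(S)\le\ell_{j-1}$ such that:
\begin{itemize}
\item[(E1)] $|x|\le j\ell_j$;
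\item[(E2)] if $1\le n\le J-j-1$ and $\rho(|t|)<\ell_{j+1+n}$, then fewer than $n/5+\log j$ of the digits $j+1,\dots,j+n$ of $x$ are not $\pm$;
\item[(E3)] if $i\ge i_1$, $2^{-i}<S<2^{-i+2}$ and $S-|t|<\ell_{j_i+n_i}$, then fewer than $n_i/2$ of the digits $j_i,\dots,j_i+n_i-1$ of $y$ are not $\pm$.
\end{itemize}
The implications have open hypotheses and closed conclusions, so $E^\pm$ is compact.

Let $\sigma_0,\sigma_1$ be the first times at which $|T|=r_0,r_1$. We first claim that if $i_1$ is large, then
\begin{equation}\label{stay}
\P\big(P_s\in E^\pm\text{ for all }s\in[\sigma_0,\sigma_1]\big)\ge\tfrac9{10}.
\end{equation}
We check (E1)--(E3) with $S=S_s$ and with $j$ given by $\tau_j\le s<\tau_{j-1}$.

If the hypothesis of (E2) holds at such a time, then $s$ lies in the sojourn of a $(j+1)$-descent that occurred before $\tau_{j-1}$. By Lemma \ref{L} and $\kappa\ge28$, the probability that (E1) or (E2) fails for a given $j$ is at most
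\[
2e^{-cj}+2M\sum_{n\ge1}M^{2n-\kappa n/5-\kappa\log j}\le Cj^{-2}.
\]
Only indices with $\ell_j\le\rho(r_1)$ occur, so the sum over $j$ tends to $0$ as $i_1\to\infty$.

For (E3), fix $i$ and let $\ell:=\ell_{j_i-1}$. When $|T|$ first reaches a positive multiple of $\ell$, it next falls by $\ell$ before rising by $\ell$ with probability $\frac12$. Hence, except on an event of probability at most $4\cdot2^{-i^{\eps/4}}$, the process $S-|T|$ reaches $\ell$ before $S$ reaches $2^{-i}$. In that case, each time satisfying the hypothesis of (E3) lies in the sojourn of a $j_i$-descent.

Each such descent requires $T$ to move by at least $\ell/2$. So the expected number of them before $S$ reaches $2^{-i+2}$ is at most $C(2^{-i}/\ell)^2\le Ci$. By Lemma \ref{L}(a), each one leads to a violation of (E3) with probability at most $2M^{(2-\kappa/2)n_i}\le Ci^{-3}$. Summing over $i\ge i_1$ proves \eqref{stay}.

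We next claim that if $i_1$ is large, then
\begin{equation}\label{disj}
E^+\cap E^-=\emptyset .
\end{equation}
Suppose that $(t,y,x)$ lies in both sets, with parameters $(S^+,j^+)$ and $(S^-,j^-)$. By symmetry assume $j:=j^-\le j^+$, and let $n:=\lceil20\log j\rceil$.

Assume first that $\rho(|t|)<\ell_{j+1+n}$. By (E2) for $E^-$, at least $4n/5-\log j$ of the digits $j+1,\dots,j+n$ of $x$ are $-$. Let $j':=\min\{j^+,j+n\}$. By (E1) for $E^+$ we have $|x|\le j'\ell_{j'}$, so the digits of $x$ with index at most $j'-1-\log j'$ are $0$. By (E2) for $E^+$, all but $n/5+\log j'$ of the digits $j'+1,\dots,j+n$ are $+$. Therefore
\[
4n/5-\log j\le n/5+2\log(j+n)+2,
\]
which is false for large $j$.

So $\rho(|t|)\ge\ell_{j+1+n}$, and both $S=S^+$ and $S=S^-$ satisfy $\rho(S)\le M^{n+2}\rho(|t|)$. By \eqref{rho}, $k(S)\log(S/|t|)\le C\log j$. Also, by \eqref{H},
\[
j\le1+\log\frac1{\rho(S)}\le1+\log\frac2{Sf(S/2)}\le Ck(S)\log\frac1S,
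\]
so \eqref{klow} gives $\log j\le C\log k(S)$. Consequently
\[
\log(S/|t|)\le Ck(S)^{-3/4}\le C(\log(1/S))^{-3\eps/4}.
\]
Choose $i$ with $2^{-i}<|t|\le2^{-i+1}$. Then $i\ge i_1$ and $2^{-i}<S^\pm<2^{-i+2}$, and by \eqref{win},
\[
S^\pm-|t|\le C2^{-i}i^{-3\eps/4}<\ell_{j_i+n_i}.
\]
Now (E3) says that more than half of the same $n_i$ digits of $y$ are $+$, and more than half are $-$. This contradiction proves \eqref{disj}.

We can now construct the solution. During a correction of $X$ we have $\rho(|T|)\ge\ell_J/2$. During a correction of $Y$ started at a $j$-descent we have $|T|\ge\ell_{j-1}-2\ell_j\ge\ell_J$. Hence there is $t_*\in(0,r_1/2)$, depending on $J$, such that $a=b=\lambda$ whenever $|T|<2t_*$.

By \eqref{disj} there are smooth functions $\phi^\pm$ with values in $[0,1]$, supported in disjoint neighborhoods of $E^\pm$, such that $\phi^\pm=1$ on $E^\pm\cap\{|t|\ge2t_*\}$ and $\phi^\pm=0$ on $\{|t|\le t_*\}$. Let
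\[
G(p,\xi):=\lambda^2\xi+(\lambda^{-2}-\lambda^2)\big(\phi^+(p)\max\{\xi,0\}+\phi^-(p)\min\{\xi,0\}\big),
\]
and consider the problem
\begin{equation}\label{isaacs}
\begin{aligned}
u_{tt}+G(p,u_{yy})+f(t)^2G(p,u_{xx})&=0&&\text{in }(-r_1,r_1)\times\T^2,\\
u&=\phi^+-\phi^-&&\text{on }\{|t|=r_1\}.
\end{aligned}
\end{equation}
It has a solution with $|u|\le1$ that is $C^2$ in the interior and continuous up to the boundary.

To see this, replace $f$ by $\max\{f,\eta\}$ with $\eta>0$. The equation becomes uniformly elliptic with Lipschitz dependence on $p$, so it has a continuous viscosity solution $u_\eta$ with $|u_\eta|\le1$ \cite{IL}. Near each point the operator is convex or concave in the Hessian. Such equations have interior $C^{2,\alpha}$ estimates \cite[Theorems 6.6 and 8.1]{CC}. These, and the modulus of continuity at the boundary \cite[Chapter 4]{CC}, are uniform in $\eta$ away from $\{t=0\}$.

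In $\{|t|<t_*\}$ the equation is linear and invariant under translations in $(y,x)$. All $(y,x)$-derivatives of $u_\eta$ therefore solve it too. They are bounded on $\{|t|=t_*/2\}$ uniformly in $\eta$ by interior estimates, and hence on $\{|t|\le t_*/2\}$ by the maximum principle. The equation then makes $D^2u_\eta$ bounded and equicontinuous there. A subsequential limit as $\eta\to0$ is the required solution $u$.

Since $G(p,\xi)$ is $\xi$ times a number in $[\lambda^2,\lambda^{-2}]$, the function $u$ solves \eqref{eq} with a diagonal $A$ satisfying \eqref{ell} for $\Lambda=\lambda^{-2}$.

Take the process with the plus sign. While $P_s\in E^+$ we have $a^2\xi\le G(P_s,\xi)$ and $b^2\xi\le G(P_s,\xi)$ for all $\xi$. By It\^o's formula and \eqref{isaacs}, $u(P_s)$ is a bounded supermartingale from time $\sigma_0$ until $\sigma_1$ or the first exit from $E^+$. On the event in \eqref{stay} its final value is $1$, so $\E u(P_{\sigma_0})\ge\frac45$.

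On the other hand, $\E|P_{\sigma_0}|^2\le3\lambda^{-2}r_0^2$. For large $i_0$ we thus have $|P_{\sigma_0}|\le\sqrt{r_0}$ with probability at least $\frac9{10}$. Hence $u(p^+)\ge\frac12$ at some point with $|p^+|\le\sqrt{r_0}$. The process with the minus sign gives in the same way $u(p^-)\le-\frac12$ with $|p^-|\le\sqrt{r_0}$. As $\Lambda$ and $r_1$ do not depend on $i_0$, letting $i_0\to\infty$ proves (ii). Only the lemma remains.

\medskip
\noindent{\bf Proof of Lemma \ref{L}.}
Let $M\ge21$ and $\lambda\le M^{-2}$. Fix a $j$-descent $\vartheta$, and let $\vartheta'$ be the end of its correction. All probabilities are conditional on $\F_\vartheta$.

The process $H$ is a non-negative submartingale during the sojourn. For $\rho(|T|)$ this follows from convexity. For $S-|T|$ we have $H<\ell_{j-1}\le S$ during the sojourn, so $T\ne0$ and $H$ is a Brownian motion reflected at $0$.

By optional stopping, if $l>j$ and $H=\ell_{l-1}$, then $H$ reaches $\ell_{j-1}$ before $\ell_l$ with probability at least $(\ell_{l-1}-\ell_l)/(\ell_{j-1}-\ell_l)$. This equals $1/(M+1)$ for $l=j+1$, and is always at least $\frac12M^{j-l}$. Call the $(j+1)$-descents in the sojourn the {\it children} of $\vartheta$. Their number $\nu$ is dominated by a geometric variable, and
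\begin{equation}\label{nu}
\E\nu\le M,\qquad\E\nu^2\le3M^2 .
\end{equation}
Similarly, after any stopping time in the sojourn, the expected number of its remaining $l$-descents is at most $1+2M^{l-j}$.

Let $D$ be the maximum of $|Z_s-Z_{\vartheta'}|$ over the part of the sojourn after $\vartheta'$, and consider any stopping time in that part. Since $H^2-\langle H\rangle$ is a submartingale, the expected remaining increment of $\langle H\rangle$ in the sojourn is at most $\ell_{j-1}^2$. During a correction started at an $l$-descent, $Z$ stays in an interval of length $\ell_l$, so $\langle Z\rangle$ gains at most $\ell_l^2$ in expectation. The expected remaining increment of $\langle Z\rangle$ is therefore at most
\[
\lambda^2\ell_{j-1}^2+\sum_{l>j}(2+2M^{l-j})\ell_l^2\le C\ell_j^2/M,
\]
with $C$ absolute. By Doob's inequality, $Z$ moves a further distance $2\sqrt{C/M}\,\ell_j$ with conditional probability at most $\frac12$. Iterating, we obtain an absolute $c>0$ with
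\begin{equation}\label{tail}
\P(D>\xi\ell_j)\le2e^{-c\xi\sqrt M}\qquad\text{for }\xi>0 .
\end{equation}
For the second pair, the arguments for \eqref{nu} and \eqref{tail} apply equally to the interval $[0,\tau_{j-1}]$, which contains no $l$-descent with $l\le j$. This proves (b).

Next, the probability that the correction at $\vartheta$ fails tends to $0$ as $\lambda\to0$, uniformly in $j$. Indeed, for each $\eta>0$ there is $\eta'>0$ such that, with probability at least $1-\eta$, $\langle H\rangle$ gains $\eta'\ell_j^2$ before $H$ leaves $(\ell_j/2,2\ell_j)$. For the first pair this is Brownian scaling. For the second, let $t=|T_\vartheta|$. By \eqref{f} and \eqref{rho}, as long as $T$ has moved by less than $c\,\delta(t)$, the process $H$ stays in that interval and $f(T)\ge c\,\ell_j/\delta(t)$. So Brownian scaling applies again. Finally, $Z$ is a time-changed Brownian motion, and the probability that a Brownian motion avoids a lattice of spacing $\ell_j$ for time $\lambda^{-2}\eta'\ell_j^2$ tends to $0$ with $\lambda$.

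Let $\chi(\vartheta)$ be the indicator of failure, and put
\[
\beta(\xi):=\#\{e\in\{0,1,\dots\}:40\xi>(M/2)^e\},\qquad \beta^*(\vartheta):=\chi(\vartheta)+\beta(D/\ell_j).
\]
By \eqref{tail}, we can fix $M$ so large that $\E M^{4\kappa\beta(D/\ell_j)}\le2$. We then fix $\lambda$ so small that $\E\chi(\vartheta)\le M^{-4\kappa}$. The Cauchy--Schwarz inequality and \eqref{nu} give
\begin{equation}\label{mom}
\E M^{2\kappa\beta^*(\vartheta)}\le2,\qquad\E\big[\nu M^{\kappa\beta^*(\vartheta)}\big]\le M^2 .
\end{equation}

Consider a chain $\vartheta=\vartheta_j<\vartheta_{j+1}<\dots<\vartheta_{j+n}$ in which each descent is a child of the previous one. Let $d_l:=|Z_{\vartheta_{l+1}}-Z_{\vartheta_l'}|$ for $l<j+n$, and let $d_{j+n}$ be the variable $D$ of $\vartheta_{j+n}$. Define
\[
\beta_l:=\chi(\vartheta_l)+\beta(d_l/\ell_l)\le\beta^*(\vartheta_l).
\]
For $l<j+n$, the variable $\beta_l$ is $\F_{\vartheta_{l+1}}$-measurable. Conditioning at each child in turn and using \eqref{mom}, we get by induction on $n$ that
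\begin{equation}\label{chains}
\E\sum_{\text{chains}}M^{\kappa(\beta_j+\dots+\beta_{j+n})}\le2M^{2n}.
\end{equation}

If $s$ is in the sojourn of $\vartheta$ and $H_s\le\ell_{j+n}$, then $s$ is in the sojourn of the last member of such a chain. For $j\le i<j+n$ we then have
\[
|Z_s-Z_{\vartheta_i'}|\le\sum_{l\ge i}d_l+\sum_{l>i}\ell_l\le\sum_{l\ge i}d_l+\frac{\ell_i}{20}.
\]
Suppose that the $i$-th digit of $Z_s$ is not $\pm$. Then either $\chi(\vartheta_i)=1$, or $d_l>2^{i-l}\ell_i/40$ for some $l\ge i$. The latter means $40d_l/\ell_l>(M/2)^{l-i}$, which for a given $l$ holds for at most $\beta(d_l/\ell_l)$ indices $i$. So the number of such digits is at most $\beta_j+\dots+\beta_{j+n}$. Now (a) follows from \eqref{chains} and Markov's inequality. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}

Constants may now depend on $f,\Lambda,\Omega$. By a covering argument and \cite{KrS}, it suffices to prove the inequality near a point of $\Omega\cap\{t=0\}$, which we take to be the origin. After adding a small constant, we can assume $u>0$. Fix $r\le\frac14$ with $Q_r\Subset\Omega$, and normalize $u(r,0,0)=1$. By \eqref{low}, $u\ge c$ on $Q_r'$, so we only need an upper bound near the origin.

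By \eqref{low} with the minus sign and the classical Harnack inequality in $\{t>0\}$, we have $u(-r,0,0)\le Cu(r/2,0,0)\le C$. Fix a small cube $[-\varrho,\varrho]^N$ in the interior of $Q_r'$. The classical Harnack inequality gives $u\le C$ on its faces $\{|t|=\varrho\}$.

Let $F:=\log(1/f)$. A point of the cube with $t\ne0$ is joined to one of these faces by a chain of at most $C+C\int_{|t|}^\varrho k(s)s^{-1}ds\le C+CF(t)$ cells. Therefore
\begin{equation}\label{maj}
u(t,y,x)\le V(|t|):=Ce^{CF(t)}\qquad\text{in the cube, for }t\ne0 .
\end{equation}

For $0<s\le\varrho$ and a small $\gamma=\gamma(N,\Lambda)$, the function
\[
\Psi_s:=\cos\frac ts\,\Big(\sum_{l=1}^d\cosh\frac{\gamma(y_l-y^0_l)}{s}+\sum_{l=1}^m\cosh\frac{\gamma(x_l-x^0_l)}{sf(s)}\Big)
\]
satisfies $L\Psi_s\le0$ in $\{|t|\le s\}$. The weak maximum principle holds for $L$ because $L(t^2)>0$. Suppose that the box
\[
\Pi:=\{|t|\le s,\ |y-y^0|_\infty\le ns,\ |x-x^0|_\infty\le nsf(s)\}
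\]
lies in the cube. Comparing $u$ with $V(s)+4e^{-\gamma n}\Psi_s\sup_\Pi u$ gives
\begin{equation}\label{PL}
u(t,y^0,x^0)\le V(s)+4Ne^{-\gamma n}\sup_\Pi u\qquad\text{for }|t|\le s .
\end{equation}

Let $s_i:=2^{-i}s_0$. By \eqref{H}, $V(s_{i+1})\le e^{Ck(s_i)}V(s_i)$. So for $n_i:=C'k(s_i)$ with $C'$ large,
\[
4Ne^{-\gamma n_i}\le\frac{V(s_i)}{2V(s_{i+1})}.
\]
Moreover,
\[
\sum_in_is_i\le C\int_0^{s_0}k(t)\,dt,\qquad\sum_in_is_if(s_i)\le C\int_0^{2s_0}tf'(t)\,dt .
\]
The second integral is always finite. The first is needed only when $d\ge1$, and is then finite because $\int_0^1k=\int_0^1(F-F(1))$. Choose $s_0\le\varrho$ so small that the sums we need are less than $\varrho/2$.

Let $U_i$ be the maximum of $u$ over
\[
\Big\{|t|\le\varrho,\ \ |y|_\infty\le\frac\varrho2+\sum_{l<i}n_ls_l,\ \ |x|_\infty\le\frac\varrho2+\sum_{l<i}n_ls_lf(s_l)\Big\}.
\]
Using \eqref{maj} where $|t|\ge s_i$ and \eqref{PL} where $|t|\le s_i$, we obtain
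\[
\frac{U_i}{V(s_i)}\le1+\frac12\,\frac{U_{i+1}}{V(s_{i+1})}.
\]
These ratios are bounded, since $u$ is continuous on the cube. Hence $U_0\le2V(s_0)$, which is the required upper bound. \hfill$\Box$

\end{document}
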